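\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\SZ}{\mathscr{SZ}}

\begin{document}

\title{Factorization of Asplund operators and separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an Asplund operator with separable range factors through a Banach space having the same Szlenk index as the operator. This removes the hypothesis of a shrinking FDD from a theorem of Causey and Navoyan. We also prove that the criterion fails without separability, already in density $\aleph_1$, and that no growth condition on the $\ee$-Szlenk indices can replace it. It follows that the ideal of operators with Szlenk index at most $\omega^\xi$ has the factorization property if and only if $\xi$ has uncountable cofinality.
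\end{abstract}

\maketitle

\section{Introduction}

An operator ideal has the \emph{factorization property} if each of its members factors through a Banach space whose identity belongs to the ideal. The model example is the ideal of weakly compact operators, by the theorem of Davis, Figiel, Johnson, and Pe\l czy\'nski \cite{DFJP}. The Asplund operators are another example, by results of Re\u{\i}nov \cite{Rei}, Heinrich \cite{Hei}, and Stegall \cite{Ste}. Brooker \cite{Br} refined the latter result by means of the Szlenk index. He showed that the operators $A$ with $Sz(A)\leqslant\omega^\xi$ form a closed ideal $\SZ_\xi$, and that each of them factors through a space with Szlenk index at most $\omega^{\xi+1}$. He also obtained a partial classification of the ordinals $\xi$ for which $\SZ_\xi$ has the factorization property: the property holds when $\xi$ has uncountable cofinality, and it fails for a proper class of ordinals. Related results for other ordinal indices appear in \cite{BC}. Causey and Navoyan \cite{CN}, extending work of Kutzarova and Prus \cite{KP} on the case $\xi=1$, characterized the individual operators for which the step from $\omega^\xi$ to $\omega^{\xi+1}$ can be avoided. They assumed that the domain has a shrinking finite dimensional decomposition (FDD), and their factoring space is built from a blocking of it.

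The purpose of this paper is to find how far that characterization extends. Our first result is that it holds for every operator with separable range, and in particular for every operator on a separable space. Neither a coordinate system nor an approximation property is needed.

\begin{theorem}\label{main1}
Let $\xi>0$ and let $A:X\to Y$ be an operator with separable range and $Sz(A)=\omega^\xi$. Then $A$ factors through a Banach space $Z$ with $Sz(Z)=Sz(A)$ if and only if
\begin{equation}\tag{$*$}\label{star}
\text{there exists }\gamma<\omega^\xi\text{ such that }Sz(A,2^{-n})\leqslant\gamma^n\text{ for all }n\in\nn.
\end{equation}
In this case $Z$ can be taken to be separable. Moreover, \eqref{star} always holds if $\xi$ is a sum of two smaller ordinals, and it never holds if $\xi=\omega^\zeta$ with $\zeta$ a limit ordinal.
\end{theorem}

Condition \eqref{star} is necessary for arbitrary operators, so one would like to drop separability as well. Our second result shows that this is impossible for every value of the index, even if \eqref{star} is replaced by a stronger growth condition.

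\begin{theorem}\label{main2}
Let $\xi>0$ and let $T$ be any operator with $Sz(T)=\omega^\xi$. Then there exist a scattered, locally compact space $\Omega$ and a multiplication operator $A$ on $C_0(\Omega)$ such that
\begin{enumerate}[(i)]
\item $Sz(A)=\omega^\xi$ and $Sz(A,\ee)\leqslant Sz(T,\ee)$ for all $\ee>0$,
\item every Banach space through which $A$ factors has Szlenk index at least $\omega^{\xi+1}$,
\item if $\xi<\omega_1$, then $C_0(\Omega)$ has density $\aleph_1$.
\end{enumerate}
\end{theorem}

No additional axioms of set theory are used. Thus separability is the optimal hypothesis on density in Theorem \ref{main1}, and Brooker's bound $\omega^{\xi+1}$ is attained for every $\xi$ such that $\omega^\xi$ is the index of an operator. In particular, we can complete Brooker's classification. Here $0$ and the successor ordinals are counted as having countable cofinality.

\begin{corollary}\label{main3}
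The ideal $\SZ_\xi$ has the factorization property if and only if $\xi$ has uncountable cofinality.
\end{corollary}

Both theorems come from the question of how much one must distort the norm of a space of continuous functions on a scattered set in order to lower its $\ee$-Szlenk index. For countable compact sets this can be done cheaply (Section \ref{sec3}), and a lemma of Zippin reduces Theorem \ref{main1} to that case. For the uncountable sets constructed in Section \ref{sec4}, the distortion must be exponentially large. The main results are proved in Section \ref{sec5}.

\section{Szlenk index}

The scalar field is $\mathbb{R}$ or $\mathbb{C}$, $\nn=\{1,2,\ldots\}$, and all topological spaces are Hausdorff. We write $L^{(\eta)}$ for the Cantor--Bendixson derivatives of a space $L$. If $L$ is scattered, $CB(L)$ is the least $\eta$ with $L^{(\eta)}=\varnothing$, and the \emph{rank} $\rho(t)$ of $t\in L$ is the largest $\eta$ with $t\in L^{(\eta)}$. If $L$ is also compact and non-empty, $CB(L)$ is a successor. In a scattered, locally compact space, each point $t$ has a base of compact open neighborhoods whose other points have rank less than $\rho(t)$. Conversely, if $r$ is an ordinal valued function on a space $L$ and each $t\in L$ has a neighborhood on whose other points $r<r(t)$, then $L$ is scattered and $\rho\leqslant r$. Countable compact spaces are scattered and metrizable. If $\Omega$ is scattered and locally compact, then $C_0(\Omega)^*=\ell_1(\Omega)$, whose members we regard as measures.

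Let $K\subset X^*$ be weak$^*$-compact and $\ee>0$. The set $s_\ee(K)$ is obtained by deleting from $K$ all relatively weak$^*$-open subsets of norm diameter at most $\ee$. We iterate this operation, taking intersections at limit ordinals, to obtain the sets $s^\eta_\ee(K)$. Then $Sz(K,\ee)$ is the least $\eta$ with $s_\ee^\eta(K)=\varnothing$ (or $\infty$ if there is none), and $Sz(K)=\sup_{\ee>0}Sz(K,\ee)$. The indices of an operator $A:X\to Y$ are those of $A^*B_{Y^*}$, and the indices of a space are those of its identity.

The derivation is monotone in $K$, and $Sz(cK,c\ee)=Sz(K,\ee)\leqslant CB(K)$ for $c>0$, where $CB$ refers to the weak$^*$ topology. The derivation is also \emph{local}: if $W$ is weak$^*$-open and $W\cap K=W\cap L$, then $W\cap s^\eta_\ee(K)=W\cap s_\ee^\eta(L)$ for all $\eta$. By compactness, $Sz(K,\ee)$ is never a limit ordinal. Hence, for $\xi>0$, we have $Sz(K)\leqslant\omega^\xi$ if and only if $Sz(K,\ee)<\omega^\xi$ for all $\ee>0$.

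We will use the following known results.

\begin{proposition}\label{facts}
Let $K,L\subset X^*$ be non-empty and weak$^*$-compact, and let $A$ be an operator.
\begin{enumerate}[(i)]
\item $A$ is Asplund if and only if $Sz(A)<\infty$. In this case $Sz(A)=\omega^\xi$ for some $\xi$, and $\xi=0$ if and only if $A$ is compact. There is an operator with index $\omega^\xi$ if and only if $\xi$ has countable cofinality.
\item If $0\neq A=VU$ is a factorization through $Z$, then $Sz(A,\ee)\leqslant Sz(Z,\ee/(2\|U\|\|V\|))$. Subspaces and quotients of $Z$ have index at most $Sz(Z)$.
\item If $K\subset L+\frac{\ee}{8}B_{X^*}$, then $Sz(K,\ee)\leqslant Sz(L,\ee/4)$.
\item If $Sz(A)\leqslant\omega^\xi$, then $A$ factors through a space $Z$ with $Sz(Z)\leqslant\omega^{\xi+1}$.
\item For a Banach space $Z$ and $0<\ee,\delta<1$, $Sz(Z,\ee\delta)\leqslant Sz(Z,\ee)Sz(Z,\delta)$.
\item If $K$ is convex and $Sz(K,\ee)>\alpha$, then $Sz(K,\ee/m)>\alpha m$ for all $m\in\nn$.
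\item If $Sz(K)\leqslant\omega^\xi$, then the weak$^*$-closed, absolutely convex hull of $K$ has index at most $\omega^\xi$.
\end{enumerate}
\end{proposition}

Items (i)--(iv) are in \cite{Br}, and (v) is due to Lancien (see \cite{La}). For (vi), see the proof of \cite[Proposition 2.1]{Ca}. Item (vii) is \cite[Theorem 1.1]{Ca}, combined with the fact, proved in Section 2 of that paper, that passing to the set of unimodular multiples preserves the index; see also \cite{LPR}. The next observation is also contained in \cite{Ca}.

\begin{lemma}\label{wedge}
Let $(M_i)_{i\in I}$ be weak$^*$-compact subsets of $X^*$ such that $M_i\cap M_j\subset\{0\}$ for $i\neq j$, and such that each weak$^*$-neighborhood of $0$ contains all but finitely many $M_i$. Then $M=\{0\}\cup\bigcup_iM_i$ is weak$^*$-compact and $Sz(M,\ee)\leqslant(\sup_iSz(M_i,\ee))+1$.
\end{lemma}

\begin{proof}
Compactness is clear, and it holds for every subfamily as well. Therefore each $M_i\setminus\{0\}$ is relatively open in $M$. By locality, $s^\eta_\ee(M)\subset\{0\}\cup\bigcup_is_\ee^\eta(M_i)$ for all $\eta$.
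\end{proof}

\section{Countable compact spaces}\label{sec3}

Let $\Delta$ denote the Cantor set. The first lemma is a version of an argument of Zippin \cite{Zi}; see also \cite{Be} and \cite{HSZ}. We include a proof, because we need to control the Cantor--Bendixson index.

\begin{lemma}\label{zippin}
Let $K\subset B_{X^*}$ be weak$^*$-compact with $Sz(K,\ee)<\infty$, and let $q:\Delta\to K$ be weak$^*$-continuous. Define $J:X\to C(\Delta)$ by $Jx(u)=q(u)(x)$. Then there exist a countable compact space $H$ with $CB(H)\leqslant Sz(K,\ee)$ and a continuous surjection $\pi:\Delta\to H$ such that for each $x\in B_X$, there is $g\in C(H)$ with $\|Jx-g\circ\pi\|\leqslant2\ee$.
\end{lemma}

\begin{proof}
Let $\Delta_\eta=q^{-1}(s_\ee^\eta(K))$. Call $S\subset\Delta$ \emph{small} if $q(S)$ has norm diameter at most $\ee$. We prove by induction on $\eta$ that every non-empty clopen set $D\subset\Delta\setminus\Delta_\eta$ admits a continuous map with small fibers onto a countable compact space $H$ with $CB(H)\leqslant\eta$. The case $\eta=0$ is vacuous. If $\eta$ is a limit, then $D$ misses an earlier $\Delta_\zeta$ by compactness.

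Suppose the claim holds for $\eta$ and $D\cap\Delta_{\eta+1}=\varnothing$. Each point of $D$ has a clopen neighborhood whose intersection with $\Delta_\eta$ is small. Splitting $D$ into finitely many clopen sets and treating them separately, we may assume that $S=D\cap\Delta_\eta$ is small. By the inductive hypothesis we may also assume $S\neq\varnothing$. Write $D\setminus S$ as a countable disjoint union of non-empty clopen sets $D_j$, and choose maps $\pi_j:D_j\to H_j$ by the inductive hypothesis. Let $H$ be the one point compactification of the disjoint sum of the $H_j$, the added point being isolated if there are only finitely many $j$. Let $\pi$ equal $\pi_j$ on $D_j$ and send $S$ to the added point. Then $\pi$ is a continuous surjection with small fibers, and $CB(H)\leqslant\eta+1$. This completes the induction.

Now take $D=\Delta$ and $\eta=Sz(K,\ee)$, and fix $x\in B_X$. For $a\in H$, choose $u_a\in\pi^{-1}(a)$. The compact set $\pi(\{u:|Jx(u)-Jx(u_a)|\geqslant2\ee\})$ does not contain $a$, so it misses a clopen neighborhood of $a$. Finitely many of these neighborhoods cover $H$. Make them disjoint, and let $g$ equal $Jx(u_a)$ on the set coming from $a$.
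\end{proof}

We next sum the successive approximations given by this lemma. A similar idea underlies the proof of Zippin's embedding theorem in \cite{GMS}.

\begin{proposition}\label{series}
Let $A:X\to Y$ be an Asplund operator with separable range and $\|A\|\leqslant1$. There exist an operator $J:X\to C(\Delta)$, countable compact spaces $L_n$, and continuous surjections $\sigma_n:\Delta\to L_n$ such that
\begin{enumerate}[(i)]
\item $\|Jx\|=\|Ax\|$ for all $x\in X$,
\item for each $x\in B_X$, there exist $f_n\in C(L_n)$ with $\|f_n\|\leqslant34\cdot16^{-n}$ and $Jx=\sum_{n=1}^\infty f_n\circ\sigma_n$,
\item if $Sz(A,16^{-n})\leqslant\omega^\beta$, then $CB(L_n)\leqslant\omega^\beta$, and if $Sz(A,16^{-n})\leqslant m\in\nn$, then $CB(L_n)\leqslant2m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $Y$ by the closure of the range does not change $K=A^*B_{Y^*}$. Thus $K$ is a continuous image of a compact metrizable space, and there is a continuous surjection $q:\Delta\to K$. The associated operator $J$ satisfies (i). Let $\pi_n:\Delta\to H_n$ be given by Lemma \ref{zippin} with $\ee=16^{-n}$, and let $\pi_0$ be the map onto a singleton $H_0$. Put $\sigma_n=(\pi_n,\pi_{n-1})$ and $L_n=\sigma_n(\Delta)\subset H_n\times H_{n-1}$.

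Given $x\in B_X$, choose $g_n\in C(H_n)$, $n\geqslant0$, with $g_0=0$ and $\|Jx-g_n\circ\pi_n\|\leqslant2\cdot16^{-n}$. The functions $f_n(a,b)=g_n(a)-g_{n-1}(b)$ satisfy (ii).

The natural (Hessenberg) sum of ordinals is strictly increasing in each variable. Hence the rank of $(a,b)$ in $L_n$ is at most the natural sum of $\rho(a)$ and $\rho(b)$. Both of these ranks are less than $Sz(A,16^{-n})$, and the ordinals below $\omega^\beta$ are closed under natural sums. This gives (iii).
\end{proof}

We turn to renorming the spaces $C(L_n)$. The norms below play the part that mixed Schreier norms play in \cite{CN}.

\begin{lemma}\label{partition}
Let $L$ be a countable compact metric space and let $\kappa\geqslant1$ be an ordinal. There is a partition $\mathcal{P}$ of $L$ into non-empty compact sets such that
\begin{enumerate}[(i)]
\item each $P\in\mathcal{P}$ is a relatively open subset of $L^{(\kappa\eta)}\setminus L^{(\kappa(\eta+1))}$ for some ordinal $\eta$,
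\item for each $\delta>0$, only finitely many members of $\mathcal{P}$ have diameter greater than $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $L^{(\kappa\eta)}\setminus L^{(\kappa(\eta+1))}$ partition $L$. Each is open in the countable compact space $L^{(\kappa\eta)}$, and so is a disjoint union of clopen subsets of that space. Enumerate all the non-empty sets obtained in this way, and split the $m$th one into finitely many relatively clopen sets of diameter at most $1/m$.
\end{proof}

\begin{proposition}\label{renorm}
Let $\lambda\geqslant2$ be an ordinal, $k\in\nn$, and $0<\theta\leqslant1/2$. Let $L$ be a non-empty countable compact space with $CB(L)\leqslant\lambda^k$. There is a weak$^*$-compact set $M\subset C(L)^*$ such that the formula $|f|=\max_{\mu\in M}|\mu(f)|$ defines a norm with $\theta^k\|f\|\leqslant|f|\leqslant\|f\|$ and, when diameters are measured in the norm dual to $|\cdot|$,
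\[
Sz(M)\leqslant CB(L)+1\qquad\text{and}\qquad Sz(M,2\theta^i)\leqslant\lambda^i+1\quad\text{for all }i\in\nn.
\]
\end{proposition}

\begin{proof}
Fix a metric on $L$. For $1\leqslant j<k$, let $\mathcal{P}_j$ be given by Lemma \ref{partition} with $\kappa=\lambda^j$. Let $\mathcal{P}_k=\{L\}$, which satisfies the same lemma with $\kappa=\lambda^k$. Choose a point $t_P$ in each of the sets $P$. For $P\in\mathcal{P}_j$ and $t\in P$, let
\[
e_{j,P}(t)=\begin{cases}\theta^j(\delta_t-\delta_{t_P})&\text{if }j<k,\\ \theta^k\delta_t&\text{if }j=k.\end{cases}
\]
Then $e_{j,P}$ is a homeomorphism of $P$ onto a weak$^*$-compact set $M_{j,P}$. Let $M=\{0\}\cup\bigcup_{j,P}M_{j,P}$.

A non-zero member of $M_{j,P}$ determines $j$ and $P$ through its support and its total variation. By Lemma \ref{partition}(ii) and uniform continuity, each weak$^*$-neighborhood of $0$ contains all but finitely many of the sets $M_{j,P}$. So Lemma \ref{wedge} applies, and $M$ is weak$^*$-compact. The inequalities $\theta^k\|f\|\leqslant|f|\leqslant\|f\|$ are clear. Since $M$ lies in the new dual unit ball,
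\begin{equation}\label{close}
|\delta_s-\delta_t|\leqslant2\theta^{-l}\qquad\text{whenever }s,t\in Q\in\mathcal{P}_l.
\end{equation}

Fix $P\in\mathcal{P}_j$, write $e=e_{j,P}$, and let $\eta$ be such that $P$ is a relatively open subset of $L^{(\lambda^j\eta)}\setminus L^{(\lambda^j(\eta+1))}$. Then
\[
Sz(M_{j,P})\leqslant CB(P)\leqslant\min\{\lambda^j,CB(L)\}.
\]
By Lemma \ref{wedge}, it remains only to show that $Sz(M_{j,P},2\theta^i)\leqslant\lambda^i$ when $i<j$. Let $l=j-i$, $\ee=2\theta^i$, and $R_\zeta=L^{(\lambda^l(\lambda^i\eta+\zeta))}$. We claim that
\[
s_\ee^\zeta(M_{j,P})\subset e(P\cap R_\zeta)\qquad\text{for all }\zeta.
\]
The zero and limit cases are immediate. Assume the inclusion for $\zeta$, and let $t\in P\cap(R_\zeta\setminus R_{\zeta+1})$. The member $Q$ of $\mathcal{P}_l$ containing $t$ is relatively open in $R_\zeta$. By \eqref{close}, $e(P\cap Q)$ has diameter at most $2\theta^{j-l}=\ee$. Hence $e(t)\notin s_\ee^{\zeta+1}(M_{j,P})$, which proves the claim. Finally, $R_{\lambda^i}=L^{(\lambda^j(\eta+1))}$ misses $P$.
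\end{proof}

\section{Evasive spaces}\label{sec4}

Let $h$ be an ordinal. We say a locally compact space $\Omega$ is $h$-\emph{evasive} if for every family $(F_s)_{s\in\Omega}$ of compact subsets of $\Omega$, there is a decreasing family $(G_\eta)_{\eta\leqslant h}$ of non-empty subsets of $\Omega$ such that
\[
t\in\overline{\{s\in G_\eta:t\notin F_s\}}\qquad\text{for all }\eta<h\text{ and }t\in G_{\eta+1}.
\]
Such a space is also $h'$-evasive for every $h'\leqslant h$. The definition is designed for the following estimate.

\begin{proposition}\label{distortion}
Let $Z$ be a Banach space with $Sz(Z,1/4)\leqslant\alpha$, let $N\in\nn$, and let $\Omega$ be $\alpha N$-evasive. If $U:C_0(\Omega)\to Z$ and $V:Z\to C_0(\Omega)$ are operators such that $VU$ is the identity, then $\|U\|\|V\|\geqslant2^N$.
\end{proposition}

\begin{proof}
We may assume $\|V\|=1$. Let $\varphi(t)=V^*\delta_t$, so that $1/\|U\|\leqslant\|\varphi(t)\|\leqslant1$. Setting $\varphi(\infty)=0$ extends $\varphi$ to a weak$^*$-continuous map on the one point compactification of $\Omega$. For $s\in\Omega$, let
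\[
F_s=\{t\in\Omega\cup\{\infty\}:\|\varphi(s)-\varphi(t)\|\leqslant\|\varphi(s)\|/2\}.
\]
This set is closed, by weak$^*$ lower semicontinuity of the norm, and it does not contain $\infty$. So it is a compact subset of $\Omega$. Choose $(G_\eta)_{\eta\leqslant\alpha N}$ for this family, and let $b_\eta=\sup_{t\in G_\eta}\|\varphi(t)\|$.

Fix $\eta$ with $\eta+\alpha\leqslant\alpha N$ and write $b=b_\eta$. We prove by induction on $\zeta\leqslant\alpha$ that
\[
t\in G_{\eta+\zeta}\text{ and }\|\varphi(t)\|>b/2\quad\Longrightarrow\quad\varphi(t)/b\in s_{1/4}^\zeta(B_{Z^*}).
\]
The case $\zeta=0$ is the definition of $b$, and the limit case holds because the sets $G_\eta$ decrease. Assume the result for $\zeta$, and let $t\in G_{\eta+\zeta+1}$ with $\|\varphi(t)\|>b/2$. Choose a net $(s_i)$ in $G_{\eta+\zeta}$ converging to $t$ with $t\notin F_{s_i}$. By lower semicontinuity, we may assume $\|\varphi(s_i)\|>b/2$ for all $i$. Then $\varphi(t)/b$ and all $\varphi(s_i)/b$ lie in $s^\zeta_{1/4}(B_{Z^*})$. Also $\varphi(s_i)\to\varphi(t)$ weak$^*$ and
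\[
\|\varphi(s_i)-\varphi(t)\|>\|\varphi(s_i)\|/2>b/4.
\]
Thus $\varphi(t)/b\in s_{1/4}^{\zeta+1}(B_{Z^*})$, which completes the induction.

Since $s^\alpha_{1/4}(B_{Z^*})=\varnothing$, we obtain $b_{\eta+\alpha}\leqslant b_\eta/2$. Therefore $1/\|U\|\leqslant b_{\alpha N}\leqslant2^{-N}$.
\end{proof}

We give two constructions of evasive spaces. The first works for all ordinals. The use of full trees to obstruct renormings of $C_0$ spaces goes back to Haydon \cite{Ha1,Ha2}.

\begin{proposition}\label{tree}
For every ordinal $h\geqslant1$, there is an $h$-evasive, scattered, locally compact space $\Omega$ with $CB(\Omega)\leqslant h+1$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the tree of all functions $t:\nu\to\nn$, where $\nu\leqslant\omega^h$. Let $I_t$ be the set of initial segments of $t$, including $t$. We give $\Omega$ the interval topology, a base for which consists of the sets $I_t$ and $I_t\setminus I_s$. Any two members of $\Omega$ have a longest common initial segment, so this topology is Hausdorff. Each $I_t$ is open and is homeomorphic, via length, to the ordinal interval $[0,\operatorname{dom}t]$. Hence $\Omega$ is locally compact and all ranks are at most $h$.

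Let $(F_s)_{s\in\Omega}$ be compact sets. We define $b:\omega^h\to\nn$ by recursion. Given the restriction $b|\nu$, cover $F_{b|\nu}$ by finitely many sets $I_{t_1},\ldots,I_{t_m}$. Choose $b(\nu)$ different from all those values $t_i(\nu)$ which are defined. Then
\[
b|\nu'\notin F_{b|\nu}\qquad\text{whenever }\nu<\nu'\leqslant\omega^h.
\]
For $\eta\leqslant h$, let $G_\eta=\{b|\nu:\nu\in[0,\omega^h]^{(\eta)}\}$, which contains $b$. Each member of $[0,\omega^h]^{(\eta+1)}$ is a limit of smaller members of $[0,\omega^h]^{(\eta)}$, so these sets are as required.
\end{proof}

The second construction gives the least possible density. It is a recursion of the kind used by Ostaszewski \cite{Os}, but it needs no guessing principle.

\begin{proposition}\label{alephone}
For $1\leqslant h<\omega_1$, the space in Proposition \ref{tree} can be chosen so that $C_0(\Omega)$ has density $\aleph_1$.
\end{proposition}

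\begin{proof}
Let $\Omega=\omega_1\times[0,h]\times\nn$. We say that the point $(a,\eta,m)$ lies in \emph{column} $a$ and has \emph{level} $\eta$. For $a\leqslant\omega_1$, let $D_a$ be the union of the columns $b<a$. We recursively define locally compact Hausdorff topologies on the sets $D_a$ so that
\begin{enumerate}[(a)]
\item $D_b$ is an open subspace of $D_a$ for $b<a$,
\item each $t\in D_a$ has a compact open neighborhood which meets every column in a finite set, and whose other points have smaller level than $t$.
\end{enumerate}
By (b), $D_a$ is scattered, its columns are closed, and its compact subsets meet every column in a finite set. At limit stages we take the topology generated by the earlier ones.

Suppose the topology on $D_a$ has been defined, where $a<\omega_1$. If $a$ is finite, we make the points of column $a$ isolated. Otherwise, we make its points of level $0$ isolated, and we enumerate the ordinals below $a$ without repetition as $b_1,b_2,\ldots$. For each point $t$ of column $a$ with level $\eta>0$, choose ordinals $\eta_{t,k}<\eta$, $k\in\nn$, such that for each $\zeta<\eta$ we have $\eta_{t,k}\geqslant\zeta$ for all large $k$. Since $D_a$ is countable, it is the union of compact open sets $C_1\subset C_2\subset\cdots$.

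Arrange the pairs $(t,k)$ in a sequence. We choose points $s_{t,k}$ and compact open sets $U_{t,k}\subset D_a$ in that order. If $(t,k)$ is the $i$th pair, let $C$ be the union of $C_i$ and the $i-1$ sets already chosen. Since $C$ is compact, there is a point $s_{t,k}\notin C$ in column $b_k$ with level $\eta_{t,k}$. Let $U_{t,k}$ be a compact open neighborhood of $s_{t,k}$ which misses $C$ and the columns $b_1,\ldots,b_{k-1}$, and whose points have level at most $\eta_{t,k}$. Declare the sets
\[
\{t\}\cup\bigcup_{k\geqslant l}U_{t,k},\qquad l\in\nn,
\]
to be a neighborhood base at $t$. These sets are compact. The sets $U_{t,k}$ are pairwise disjoint and each $C_i$ meets only finitely many of them, so $D_{a+1}$ is Hausdorff. Column $b_l$ meets $U_{t,k}$ only if $k\leqslant l$, so (b) holds. This completes the recursion. Note that $s_{t,k}\to t$ as $k\to\infty$.

By (b), ranks in $\Omega=D_{\omega_1}$ are bounded by levels, so $CB(\Omega)\leqslant h+1$. Each compact set lies in some $D_a$ with $a<\omega_1$. Therefore $C_0(\Omega)$ is the closed union of the strictly increasing chain of separable spaces $C_0(D_a)$, $a<\omega_1$, and it has density $\aleph_1$.

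Now let $(F_s)_{s\in\Omega}$ be compact sets. The set
\[
E=\{a\in[\omega,\omega_1):F_s\subset D_a\text{ for all }s\in D_a\}
\]
is closed and unbounded in $\omega_1$, and hence so are its derivatives $E^{(\eta)}$, $\eta\leqslant h$. Let $G_\eta$ consist of the points whose column belongs to $E^{(\eta)}$ and whose level is at least $\eta$. These sets are non-empty and decreasing. Suppose $t\in G_{\eta+1}$ lies in column $a$. In the enumeration used at stage $a$, we have $b_k\in E^{(\eta)}$ for infinitely many $k$. Also $\eta_{t,k}\geqslant\eta$ for all large $k$. Thus $s_{t,k}\in G_\eta$ for infinitely many $k$. Since $s_{t,k}\in D_a$ and $a\in E$, the set $F_{s_{t,k}}$ lies in $D_a$ and so does not contain $t$. This shows that $\Omega$ is $h$-evasive.
\end{proof}

We also need an upper estimate for multiplication operators. If $C$ is a closed subset of a scattered, locally compact space $\Omega$, then $B_{\ell_1(C)}$ is the weak$^*$-closed, absolutely convex hull of $\{\delta_t:t\in C\}$ in $C_0(\Omega)^*$. This set of Dirac measures is homeomorphic to $C$, and it becomes weak$^*$-compact when $0$ is added. So Proposition \ref{facts}(vii) gives
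\begin{equation}\label{ball}
Sz(B_{\ell_1(C)})\leqslant\omega^\beta\quad\text{if }CB(C)<\omega^\beta,\text{ or if }C\text{ is compact and }CB(C)\leqslant\omega^\beta.
\end{equation}
The next proof weights measures according to rank, in the spirit of the Grasberg norm used in \cite{Ca2}.

\begin{lemma}\label{upper}
Let $\kappa=\omega^\beta$. Let $\Omega$ be the disjoint sum of scattered, locally compact spaces $\Omega_n$, $n\in\nn$, with $CB(\Omega_n)\leqslant\kappa n^2+1$. Let $A_0$ be the operator on $C_0(\Omega)$ which multiplies by $2^{-n}$ on $\Omega_n$. Then $Sz(A_0,\ee)\leqslant\kappa(\lfloor16/\ee\rfloor+1)$ for all $\ee>0$.
\end{lemma}

\begin{proof}
For $t\in\Omega_n$, let $m(t)\leqslant n^2$ be the integer with $\kappa m(t)\leqslant\rho(t)<\kappa(m(t)+1)$, and let $v(t)=n^2+1-m(t)\in\nn$. The sets $\{v>j\}$ are open, so
\[
\Phi(\mu)=\sum_{t\in\Omega}v(t)|\mu(\{t\})|=\sum_{j=0}^\infty|\mu|(\{v>j\})
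\]
is weak$^*$ lower semicontinuous. Since $\Phi(\mu)\geqslant\|\mu\|$, the sets $K_a=\{\mu:\Phi(\mu)\leqslant a\}$ are weak$^*$-compact, and they are empty for $a<0$. Since $2^{-n}(n^2+1)\leqslant2$, we have $A_0^*B_{\ell_1(\Omega)}\subset K_2$. It therefore suffices to prove that $s_\ee^\kappa(K_a)\subset K_{a-\ee/8}$.

Let $\mu\in K_a$ with $\Phi(\mu)>a-\ee/8$. Choose a finite set $F\subset\Omega$ and pairwise disjoint compact open neighborhoods $U_t$ of the points $t\in F$ such that
\[
\sum_{t\in F}v(t)|\mu(U_t)|>a-\ee/8.
\]
We take $U_t$ inside the same $\Omega_n$ as $t$, and with $\rho\leqslant\rho(t)$ on $U_t$. Let $C=\bigcup_{t\in F}(U_t\cap\Omega^{(\kappa m(t))})$. Then $C$ is compact and $CB(C)\leqslant\kappa$. Moreover, $v=v(t)$ on $U_t\cap C$ and $v\geqslant v(t)+1$ on $U_t\setminus C$.

The set $W=\{\nu:\sum_{t\in F}v(t)|\nu(U_t)|\geqslant a-\ee/8\}$ is a weak$^*$-closed neighborhood of $\mu$. For $\nu\in W\cap K_a$,
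\[
a\geqslant\Phi(\nu)\geqslant\sum_{t\in F}v(t)|\nu|(U_t)+|\nu|(\Omega\setminus C)\geqslant a-\ee/8+|\nu|(\Omega\setminus C).
\]
Thus $W\cap K_a\subset aB_{\ell_1(C)}+\frac\ee8B_{\ell_1(\Omega)}$. By \eqref{ball} and Proposition \ref{facts}(iii), $Sz(W\cap K_a,\ee)\leqslant\kappa$. By locality, $\mu\notin s_\ee^\kappa(K_a)$.
\end{proof}

\section{Factorization and non-factorization}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main1}]
The necessity of \eqref{star} is proved as in \cite{CN}. Suppose $A=VU$ is a factorization through a space $Z$ with $Sz(Z)=\omega^\xi$. Let $c=\max\{1,2\|U\|\|V\|\}$ and $\gamma=Sz(Z,1/(2c))<\omega^\xi$. By Proposition \ref{facts}(ii) and (v),
\[
Sz(A,2^{-n})\leqslant Sz(Z,(2c)^{-n})\leqslant\gamma^n.
\]

For the converse, assume \eqref{star}. If $\|A\|>1$, replace $A$ by $A/\|A\|$, which does not increase any $\ee$-Szlenk index. Let $J$, $L_n$, and $\sigma_n$ be given by Proposition \ref{series}. We first find norms $|\cdot|_n$ on $C(L_n)$, induced as in Proposition \ref{renorm} by weak$^*$-compact sets $M_n$, such that
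\begin{equation}\label{goal}
4^{-n}\|f\|\leqslant|f|_n\leqslant\|f\|\qquad\text{and}\qquad\sup_nSz(M_n,\ee)<\omega^\xi\quad\text{for each }\ee>0.
\end{equation}

Case 1: $\xi=\omega^\zeta$ for some $\zeta\geqslant0$. By \eqref{star}, $Sz(A,16^{-n})\leqslant\gamma^{4n}$. If $\xi=1$, then $\gamma$ is finite and we let $\lambda=2\gamma^4$. Otherwise, choose $0<\beta<\xi$ with $\gamma\leqslant\omega^\beta$ and let $\lambda=\omega^{\beta\cdot4}$. In either case $\lambda^i<\omega^\xi$ for all $i\in\nn$, and $CB(L_n)\leqslant\lambda^n$ by Proposition \ref{series}(iii). Apply Proposition \ref{renorm} to $L_n$ with $k=n$ and $\theta=1/4$. Then $Sz(M_n,2\cdot4^{-i})\leqslant\lambda^i+1$ for all $n,i\in\nn$, which gives \eqref{goal}.

Case 2: $\xi$ is a sum of two smaller ordinals. Let $\beta$ be the larger of the two and let $\lambda=\omega^\beta$, so that $\lambda<\omega^\xi\leqslant\lambda^2$. By Proposition \ref{series}(iii) and compactness, $CB(L_n)<\omega^\xi$. Apply Proposition \ref{renorm} to $L_n$ with $k=2$ and $\theta=2^{-n}$. Given $\ee>0$, we have $Sz(M_n,\ee)\leqslant\lambda+1$ whenever $2^{1-n}\leqslant\ee$. For the finitely many remaining $n$, $Sz(M_n,\ee)\leqslant CB(L_n)+1<\omega^\xi$. Again \eqref{goal} follows.

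Now let
\[
E=\Bigl(\bigoplus_{n=1}^\infty(C(L_n),|\cdot|_n)\Bigr)_{c_0},
\]
and regard $M_n$ as a subset of the $n$th summand of $E^*$. By Lemma \ref{wedge} and \eqref{goal}, the set $M=\{0\}\cup\bigcup_nM_n$ is weak$^*$-compact and $Sz(M)\leqslant\omega^\xi$. Since $M$ induces the norm of $E$, its weak$^*$-closed, absolutely convex hull is $B_{E^*}$. Hence $Sz(E)\leqslant\omega^\xi$ by Proposition \ref{facts}(vii).

Define $S:E\to C(\Delta)$ by $S((f_n)_{n=1}^\infty)=\sum_n8^{-n}f_n\circ\sigma_n$. By \eqref{goal}, $\|S\|\leqslant1$. If $x\in B_X$ and the functions $f_n$ are as in Proposition \ref{series}(ii), then $|8^nf_n|_n\leqslant34\cdot2^{-n}$. So $(8^nf_n)_{n=1}^\infty$ belongs to $17B_E$, and $S$ maps it to $Jx$. Thus $JB_X\subset17S(B_E)$.

Let $Z=S^{-1}(\overline{JX})/\ker S$, and let $\widetilde S:Z\to\overline{JX}$ be the injective operator induced by $S$. Then $U=\widetilde S^{-1}J:X\to Z$ is well defined and linear, and $\|U\|\leqslant17$. By Proposition \ref{series}(i), there is an isometry $R:\overline{JX}\to Y$ with $RJ=A$. Therefore $A=R\widetilde SU$. The space $Z$ is separable, and $Sz(A)\leqslant Sz(Z)\leqslant Sz(E)\leqslant\omega^\xi$.

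It remains to prove the last sentence of the theorem. In Case 2, \eqref{star} holds with $\gamma=\max\{\lambda,Sz(A,1/2)\}$. If $\xi=\omega^\zeta$ with $\zeta$ a limit, then every $\gamma<\omega^\xi$ is less than $\omega^{\omega^\eta}$ for some $\eta<\zeta$, and so are its finite powers. In this case \eqref{star} would give $Sz(A)<\omega^\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{facts}(i), $\xi$ is either a successor or the limit of an increasing sequence. In each case we will choose ordinals $1\leqslant h_n<\omega^\xi$ and positive numbers $c_n$ decreasing to $0$ with the following property:
\begin{equation}\label{growth}
\begin{gathered}
\text{for each }\alpha<\omega^\xi\text{ and each }r>0,\text{ there exist }n,N\in\nn\\
\text{such that }\alpha N\leqslant h_n\text{ and }c_n2^N>r.
\end{gathered}
\end{equation}
Given these, let $\Omega_n$ be an $h_n$-evasive space with $CB(\Omega_n)\leqslant h_n+1$. We take it from Proposition \ref{alephone} if $\xi<\omega_1$, and from Proposition \ref{tree} otherwise. Let $\Omega$ be the disjoint sum of the $\Omega_n$, and let $A$ multiply by $c_n$ on $\Omega_n$. Then (iii) holds.

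Suppose $A=VU$ is a factorization through a space $Z$ with $Sz(Z)\leqslant\omega^\xi$. Choose $n$ and $N$ by \eqref{growth} for $\alpha=Sz(Z,1/4)$ and $r=\|U\|\|V\|$. The identity of $C_0(\Omega_n)$ factors through $Z$ by operators the product of whose norms is at most $r/c_n<2^N$. This contradicts Proposition \ref{distortion}, so (ii) holds. By (ii) and Proposition \ref{facts}(iv), $Sz(A)\geqslant\omega^\xi$. It remains to choose $h_n$ and $c_n$ so that \eqref{growth} holds and $Sz(A,\ee)\leqslant Sz(T,\ee)$ for all $\ee>0$.

Case 1: $\xi=\beta+1$. Let $\kappa=\omega^\beta$ and choose $c>0$ with $Sz(T,17c)>\kappa$. Let $h_n=\kappa n^2$ and $c_n=c2^{-n}$. If $\alpha\leqslant\kappa m$ with $m\in\nn$, then \eqref{growth} holds with $N=\lfloor n^2/m\rfloor$ and $n$ large.

If $\ee\geqslant c=2\|A\|$, then $Sz(A,\ee)=1\leqslant Sz(T,\ee)$. If $\ee<c$, let $m=\lfloor16c/\ee\rfloor+1$, so that $\ee\leqslant17c/m$. By Lemma \ref{upper} and Proposition \ref{facts}(vi),
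\[
Sz(A,\ee)\leqslant\kappa m<Sz(T,17c/m)\leqslant Sz(T,\ee).
\]

Case 2: $\xi$ is a limit. Choose $\xi_n\uparrow\xi$, and positive numbers $\ee_n$ strictly decreasing to $0$ with $Sz(T,\ee_n)\geqslant\omega^{\xi_n+1}$. Let $c_n=\ee_n/8$, choose $N_n\in\nn$ with $c_n2^{N_n}\geqslant n$, and let $h_n=\omega^{\xi_n}N_n$. Then \eqref{growth} holds with $N=N_n$ and $n$ large.

If $\ee\geqslant\ee_1$, then $Sz(A,\ee)=1$. If $\ee_{n+1}\leqslant\ee<\ee_n$, let $C=\Omega_1\cup\cdots\cup\Omega_n$. Then $CB(C)<\omega^{\xi_n+1}$ and
\[
A^*B_{\ell_1(\Omega)}\subset c_1B_{\ell_1(C)}+\tfrac\ee8B_{\ell_1(\Omega)}.
\]
By \eqref{ball} and Proposition \ref{facts}(iii), $Sz(A,\ee)\leqslant\omega^{\xi_n+1}\leqslant Sz(T,\ee_n)\leqslant Sz(T,\ee)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
The case of uncountable cofinality is due to Brooker. In that case every $A\in\SZ_\xi$ has index $\omega^\eta$ for some $\eta<\xi$, and Proposition \ref{facts}(iv) applies. If $\xi=0$, then a compact operator of infinite rank belongs to $\SZ_0$, while spaces of index $1$ are finite dimensional. If $\xi>0$ has countable cofinality, then there is an operator $T$ with $Sz(T)=\omega^\xi$, and Theorem \ref{main2} provides a member of $\SZ_\xi$ which factors through no space of index at most $\omega^\xi$.
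\end{proof}

\begin{rem}\upshape
Suppose $0<\xi<\omega_1$ is not of the form $\omega^\zeta$ with $\zeta$ a limit. By \cite[Theorem 1.5]{Ca}, some Banach space has Szlenk index $\omega^\xi$. Its identity $T$ satisfies \eqref{star}, and hence so does the operator $A$ given by Theorem \ref{main2}. Thus whenever the criterion of Theorem \ref{main1} can be met, it is met by an operator on a space of density $\aleph_1$ for which the conclusion fails.
\end{rem}

\begin{rem}\upshape
We do not give a criterion for individual operators with non-separable range. Theorem \ref{main2} shows that such a criterion cannot take the form of an upper bound on the function $\ee\mapsto Sz(A,\ee)$. Indeed, any such bound which admits one operator of index $\omega^\xi$ also admits one that factors through no space of that index.
\end{rem}

\end{document}
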